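\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Ten-Vertex Bound on the Excluded Vertex-Minors\\
for Rank-Width at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oum showed that, up to local equivalence and isomorphism, the graphs of
rank-width at most two have 25 excluded vertex-minors. Although none has more
than ten vertices, his proof searches up to 16 vertices and examines more than
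$9\times10^{10}$ graphs. We prove directly, by linear algebra over $\Ftwo$ and
without a computer, that every excluded vertex-minor has at most ten vertices.
A computer is then needed only to read off the list, by applying the definition
of rank-width to a published table of 3,719 small graphs.
\end{abstract}

\section{Introduction}

A graph has small rank-width, in the sense of Oum and Seymour~\cite{OS}, if its
vertex set can be divided recursively along cuts of small binary rank. Passing
to a vertex-minor never increases rank-width, and Oum~\cite{Oum05} showed that
the excluded vertex-minors for rank-width at most $k$ have at most
$(6^{k+1}-1)/5$ vertices. For $k=2$ he lowered this bound from 43 to
16~\cite{Oum23}, and he recently found the whole list~\cite{Oum26}. The story
for matroids of branch-width three is similar: Hall, Oxley, Semple, and
Whittle~\cite{HOSW} bounded the size of the excluded minors, and
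Hlin\v{e}n\'y~\cite{Hlineny} found the binary ones by computer.

Nearly all the work behind Oum's list goes into showing that it stops at ten
vertices. His proof, the only one we know, combines the 16-vertex bound, a chain
theorem for prime graphs, a special algorithm for recognizing rank-width two,
and a canonical form for local equivalence. The last layer of the search alone
takes about 70 CPU hours.

We replace all of this by one argument in Bouchet's isotropic system of the
graph. A cut of small rank in a one-vertex reduction yields vectors of small
support, and any two such vectors are orthogonal. On eleven or more vertices,
the vectors coming from a few well-chosen reductions cannot all coexist. There
are three cases, according to whether the smaller side of a cut of rank two can
have four, three, or only two vertices. The same division is used by
Hall~\cite{Hall} for matroids and by Oum~\cite{Oum23} for graphs. Other borrowed
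ideas are credited where they appear.

\begin{theorem}\label{thm:bound}
Every excluded vertex-minor for rank-width at most two has at most ten vertices.
\end{theorem}

The bound is sharp. It reduces Oum's theorem to the inspection of graphs no
larger than those in its statement.

\begin{theorem}[Oum~\cite{Oum26}]\label{thm:main}
A graph has rank-width at most two if and only if it has no vertex-minor
isomorphic to one of the 25 graphs
\[
 O_{8,1},\quad O_{9,1},\ldots,O_{9,18},\quad O_{10,1},\ldots,O_{10,6}
\]
of Appendix~\ref{app:graph6}. No two of them are locally equivalent up to
isomorphism. They all have rank-width three, and all their proper vertex-minors
have rank-width at most two.
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:rest} prove Theorem~\ref{thm:bound} and use
nothing from \cite{Oum23} or~\cite{Oum26}. Section~\ref{sec:list} specifies the
inspection of the graphs on at most ten vertices. That step is still a
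computation. We have not rerun it, and we take its outcome from~\cite{Oum26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Vertex-minors and cut-rank.}
Let $G$ be a finite simple graph with vertex set $V$ and adjacency matrix $A_G$
over $\Ftwo$. We write $A+v$ for $A\cup\{v\}$, and $A-B$ for set difference.
The graph $G*v$ arises by complementing the subgraph induced on the neighbors
of~$v$. These operations generate \emph{local equivalence}, and the
\emph{vertex-minors} of $G$ are the induced subgraphs of its locally equivalent
graphs. The \emph{elementary reductions} at $v$ are $G\setminus v$,
$G*v\setminus v$, and $G*v*u*v\setminus v$ for a neighbor $u$ of $v$; all three
are taken to be $G\setminus v$ if $v$ is isolated.

The \emph{cut-rank} $\rho(A)$ is the rank of the $A\times(V-A)$ submatrix of
$A_G$. It is symmetric, submodular, and invariant under local
equivalence~\cite{Oum05}. A \emph{decomposition} will mean a tree with leaf set
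$V$ and internal nodes of degree three, in which the two sides of every edge
have cut-rank at most two. For $|V|\ge2$, one exists exactly when $\rw(G)\le2$.
We call $G$ \emph{excluded} if $\rw(G)>2$ but all its proper vertex-minors have
rank-width at most two.

A set $A$ is \emph{branched} if $\rho(A)\le2$ and either $|A|\le1$ or $A$ is the
disjoint union of two nonempty branched sets. Thus $\rw(G)\le2$ if and only if
$V$ is branched, and this holds whenever $V$ is a disjoint union of at most
three branched sets. A set $A$ is \emph{small} if $|A|\le4$ and $\rho(A)\le2$.
Small sets are branched.

\paragraph{The isotropic system.}
Let $K=\Ftwo^2=\{0,X,Y,Z\}$, and call $X,Y,Z$ \emph{symbols}. Put $\ip ab=1$ if
$a,b$ are distinct symbols and $\ip ab=0$ otherwise. Summing over coordinates
gives a nondegenerate alternating form on $K^V$. The \emph{isotropic system} of
$G$~\cite{Bouchet87,Bouchet88} is
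\[
 L=\{(\xi,\xi A_G):\xi\in\Ftwo^V\}\subseteq K^V.
\]
Its elements are \emph{words}, and the \emph{weight} of a word is the size of
its support. Any two words are orthogonal. In particular, two words whose
supports share exactly one vertex agree there. The space $L_A$ of words
supported in $A$ satisfies
\begin{equation}\label{eq:dim}
 \dim L_A=|A|-\rho(A).
\end{equation}
Permuting the symbols at a vertex preserves supports and the form. We do this
freely and call it \emph{renaming}.

\begin{proposition}[Bouchet~\cite{Bouchet88}]\label{prop:bouchet}
Every vertex-minor of $G$ on $V-v$ is locally equivalent to an elementary
reduction at $v$. The three reductions can be labeled $G_{v,X},G_{v,Y},G_{v,Z}$
so that, up to renaming, the words of $G_{v,a}$ are the restrictions to $V-v$ of
the words $x\in L$ with $x(v)\in\{0,a\}$.
\end{proposition}

So if $v$ is not isolated, the cut-rank function of $G_{v,a}$ is
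\begin{equation}\label{eq:red}
 \rho_{v,a}(A)=|A|-\dim\{x\in L_{A+v}:x(v)\in\{0,a\}\}.
\end{equation}

\paragraph{The boundary of a set.}
Let $Q\subseteq V$ and $R=V-Q$. The \emph{boundary} of $Q$ is
$W=L_Q^\perp/L_Q$, where $\perp$ is taken in $K^Q$. It has dimension $2\rho(Q)$
and inherits a nondegenerate form. Its nonzero elements are \emph{points}. For
$A\subseteq R$, a word $x\in L_{Q\cup A}$ \emph{represents $p\in W$ on $A$} if
$p$ is the class of $x|_Q$; we then say that $A$ \emph{carries}~$p$. The
elements carried by $A$ form a subspace
$W(A)\cong L_{Q\cup A}/(L_Q\oplus L_A)$, so
\begin{equation}\label{eq:W}
 \dim W(A)=\rho(Q)+\rho(A)-\rho(R-A).
\end{equation}
If $x$ represents $p$ on $A$ and $y$ represents $q$ on $B$, then orthogonality
of $x$ and $y$ says that
\begin{equation}\label{eq:pair}
 \ip pq=\sum_{t\in A\cap B}\ip{x(t)}{y(t)}.
\end{equation}
In particular, sets carrying nonorthogonal points meet.

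If $Q=\{v\}$ and $v$ is not isolated, then $W=K$. In this case
$\rho_{v,a}(A)=\rho(A)-1$ if $A$ carries $a$, and $\rho_{v,a}(A)=\rho(A)$
otherwise. The inequality in the next lemma is a case
of~\cite[Lemma~4.4]{Oum05}.

\begin{lemma}\label{lem:symbols}
Let $Q=\{v\}$ with $v$ not isolated, and let $A,B\subseteq R$ carry distinct
symbols $a,b$.
\begin{enumerate}
\item $A\cap B\ne\varnothing$ and
 $\rho(A\cap B)+\rho(R-(A\cup B))\le\rho(A)+\rho(B)-1$.
\item Suppose that $A\cap B=\{s\}$ and $\rho(A-s)\ge\rho(A)$. Then some
 $\alpha\in L_A$ is nonzero at~$s$, every word representing $b$ on $B$ agrees
 with $\alpha$ at $s$, and $\rho(B-s)<\rho(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W(A\cup B)=K$, \eqref{eq:W} gives $\rho(R-(A\cup B))=\rho(A\cup B)-1$, and
(a) follows from submodularity and~\eqref{eq:pair}. In (b), $\alpha$ exists
by~\eqref{eq:dim}. A word representing $b$ on $B$ is nonzero at $s$
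by~\eqref{eq:pair}, so it agrees with $\alpha$ there. These words form a coset
of $L_B$, and hence $L_B=L_{B-s}$.
\end{proof}

\section{Cuts of rank at most two}\label{sec:cuts}

The following proposition is due to Oum~\cite[Proposition~7.3]{Oum23}. We give a
short proof for vertex-minors. It uses words of weight three in the manner of
Allys~\cite{Allys} and Kim and Oum~\cite{KO}, followed by an uncrossing argument
that goes back to Robertson and Seymour~\cite{RS}.

\begin{proposition}\label{prop:conn}
Let $G$ be excluded and let $A\subseteq V$.
\begin{enumerate}
\item If $|A|,|V-A|\ge2$, then $\rho(A)\ge2$. Hence nonzero words have weight at
 least three.
\item If $\rho(A)\le2$, then $A$ or $V-A$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose $\rho(A)\le1$. Choose $t\notin A$, with a neighbor in $A$ if
possible. Subsets of $A$ have the same cut-rank in $G[A+t]$ as in $G$. Rooting a
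decomposition of $G[A+t]$ at $t$ shows that $A$ is branched. So is $V-A$, a
contradiction.

(b) Suppose that $(Q,R)$ is a partition of $V$ with $|Q|,|R|\ge5$ and
$\rho(R)=2$. We may assume that $R$ is not branched. For $v\in Q$ and a symbol
$a$, call $A\subseteq Q-v$ \emph{bad} if $|A|\ge2$ and $\rho_{v,a}(A)\le1$.
By~(a), a bad set has cut-rank two and carries $a$ in the boundary of $\{v\}$.

Suppose that every pair $(v,a)$ has a bad set. For $v\in Q$, take bad sets
$A,B,C$ for the three symbols, with representing words $x,y,z$. By (a) and
Lemma~\ref{lem:symbols}, any two of these sets share exactly one vertex, and at
most one has more than two vertices. So at every vertex of $Q$, two words of
weight three take distinct symbols. Say $A=\{s,t_1\}$ and $B=\{s,t_2\}$; then
$\ip{x(s)}{y(s)}=1$. If $s\notin C$, then $t_1,t_2\in C$ and $x,y$ are
independent modulo $L_{C+v}$, so $\rho(C+v+s)\le\rho(C+v)-1\le1$, contrary
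to~(a). Thus $s\in C$. As $x(s)\ne y(s)$, Lemma~\ref{lem:symbols}(b) forces
$C=\{s,t_3\}$, and $x+y+z$ has support $\{t_1,t_2,t_3\}$. Some word of weight
three is nonorthogonal to $x$ at $t_1$, and its support must meet both $\{v,s\}$
and $\{t_2,t_3\}$. Then $\{v,s,t_1,t_2,t_3\}$ supports four independent words,
again contrary to~(a).

So some $(v,a)$ has no bad set. Then $\rho_{v,a}(R)=\rho_{v,a}(Q-v)=2$, so $R$
does not carry~$a$, and $\rho_{v,a}=\rho$ on subsets of $R$. Root a
decomposition of $G_{v,a}$ at an edge with at least two vertices of $Q-v$ on
each side. The leaf set $D$ of any rooted subtree misses two vertices of $Q-v$,
so $\rho_{v,a}(D\cup R)\ge2$. Submodularity gives $\rho(D\cap R)\le2$. Hence $R$
is branched, a contradiction.
\end{proof}

From here to the end of Section~\ref{sec:rest}, we suppose that $G$ is excluded
and $|V|\ge11$. A \emph{triad} is a small set of size three, that is, the
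support of a (unique) word of weight three. A \emph{quad} is any small set of
size four. If two small sets share two vertices, then their union is small: it
has cut-rank at most two by submodularity, and it misses at least five vertices.

Given $Q$, a \emph{carrier} is a small subset of $R$ that carries a point.

\begin{lemma}\label{lem:carrier}
Let $Q$ be a small set of maximum size, and suppose $|Q|\ge3$.
\begin{enumerate}
\item A carrier has at least two vertices and carries just one point. Carriers
 of distinct points share at most one vertex.
\item The points carried by triads are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subseteq R$ be small and nonempty. Then $Q\cup A$ is not small, and
neither is $R-A$, because $V$ is not branched. So $\rho(R-A)\ge3$, and
$\dim W(A)\le\rho(A)-1$ by~\eqref{eq:W}. Applied to a carrier, and to the union
of two carriers sharing two vertices, this gives~(a). If triads carrying
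distinct points meet, they do so in one vertex $s$, where their words have a
common value. Both representing words are orthogonal to that value at $s$, so
(b) follows from~\eqref{eq:pair}.
\end{proof}

\begin{proposition}\label{prop:quad}
$G$ has no quad.
\end{proposition}

\begin{proof}
Let $Q=\{1,2,3,4\}$ be a quad. Each of the three nonzero words of $L_Q$ vanishes
at no more than one vertex of $Q$. By orthogonality, the number of vertices at
which none of them vanishes is even. So after renaming, $L_Q$ has one of the two
bases in the table below. For each listed pair $(v,a)$ and each $t\in Q-v$,
exactly one nonzero vector of $L_Q^\perp$ is supported in $\{t,v\}$ and has
value $0$ or $a$ at $v$. The table lists these vectors.
\[
\begin{array}{@{}c@{\qquad}c@{\qquad}c@{}}
\toprule
(v,a)&\text{basis }XXXX,\ ZZZZ&\text{basis }XXX0,\ ZZ0Z\\
\midrule
(4,X)&X00X,\ 0X0X,\ 00XX&X00X,\ 0X0X,\ 00X0\\
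(4,Y)&Y00Y,\ 0Y0Y,\ 00YY&X00Y,\ 0X0Y,\ 00X0\\
(3,Z)&Z0Z0,\ 0ZZ0,\ 00ZZ&Z0Z0,\ 0ZZ0,\ 000Z\\
\bottomrule
\end{array}
\]
In either case, row $i$ gives the three points $p_t$ of a subspace
$\ell_i=\ell_i^\perp$ of $W$. Pairing the first two vectors of each row shows
that $\ell_1\ne\ell_2$, and that $\ell_3$ pairs nondegenerately with $\ell_1$
and with $\ell_2$. In particular, $\ell_3$ shares no point with either.

Fix a row. A decomposition of $G_{v,a}$ has a node whose three branches have the
form $A_t+t$ for $t\in Q-v$, where the sets $A_t$ partition $R$. For
$A\subseteq R$, \eqref{eq:red} gives $\rho_{v,a}(A)=\rho(A)$, while
$\rho_{v,a}(A+t)$ is $\rho(A)$ if $A$ carries $p_t$ and $\rho(A)+1$ otherwise.
No $A_t$ equals $R$, for then deleting $t$ from its branch would show that $R$,
and hence $V$, is branched. So each $A_t$ is small, and it carries $p_t$ if
$|A_t|\ge2$. Call this partition $\mathcal A_i$ for row $i$.

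Let $i\in\{1,2\}$. By Lemma~\ref{lem:carrier}(a), a part of $\mathcal A_i$ and a
part of $\mathcal A_3$ share at most one vertex. So all parts have size at most
three. Since $|R|\ge7$, the partition $\mathcal A_3$ contains a triad~$B$,
carrying $q$, say. Only one point of $\ell_i$ is orthogonal to $q$. By
Lemma~\ref{lem:carrier}(b), $\mathcal A_i$ has parts of sizes $3,2,2$, and its
two pairs carry points not orthogonal to $q$.

Choose a pair $A\in\mathcal A_1$ whose point $p$ is not in $\ell_2$, and let
$A\cap B=\{s\}$. Two parts of $\mathcal A_2$ carry points not orthogonal to $p$,
so each contains one vertex of $A$. Let $C$ be the one containing~$s$. Both $A$
and $C$ meet $B$ only in $s$, so the representing words on $A$ and $C$ are
orthogonal at $s$ to the word of $B$, and hence to each other. This
contradicts~\eqref{eq:pair}.
\end{proof}

\section{Triads}\label{sec:triads}

In this section we suppose that $G$ has a triad. As there are no quads, distinct
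triads share at most one vertex, and their words agree there. Rename so that the
word of every triad is $ZZZ$. Let $T=\{u,v,w\}$ be any triad, with its vertices
in any order. Let $W$ be its boundary and $R=V-T$, so that $|R|\ge8$.

Subscripts indicate coordinates; thus $X_uY_v$ has $X$ at $u$, $Y$ at $v$, and
$0$ at $w$. The points of $W$ are $Z_u,Z_v,Z_w$ and the twelve points $a_sb_t$
with $a,b\in\{X,Y\}$ and distinct $s,t\in T$. A pair carries $Z_u$ exactly when
it forms a triad with $u$. No triad carries $Z_u$, since it would form a quad
with $u$.

\subsection{Planes and chains}

For $a\in\{X,Y\}$, we call
\[
 h=h(u,v,a)=\{0,\ Z_u,\ X_ua_v,\ Y_ua_v\}
\]
a \emph{plane}. The planes are precisely the nondegenerate two-dimensional
subspaces of $W$ containing one of $Z_u,Z_v,Z_w$, and $h^\perp=h(w,v,a)$. For
$A\subseteq R$, \eqref{eq:red} gives
\begin{equation}\label{eq:plane}
 \rho_{v,a}(A)=\rho(A),\qquad
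 \rho_{v,a}(A+u)=\rho(A)+1-\dim(W(A)\cap h).
\end{equation}
Call $A$ an \emph{$h$-set} if $\rho_{v,a}(A+u)\le2$. Then $R-A$ is an
$h^\perp$-set. A small $h$-set with at least two vertices carries a point of
$h$. An $h$-set that is neither small nor equal to $R$ has cut-rank three and
carries all of $h$. An $h$-set $A$ is \emph{middle} if neither $A$ nor $R-A$ is
small; then $W(A)=h$ and $W(R-A)=h^\perp$ by~\eqref{eq:pair}.

The path from $u$ to $w$ in a decomposition of $G_{v,a}$ gives $h$-sets
\[
 \varnothing=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=R,
\]
which we call a \emph{chain} for $h$. Each difference $A_i-A_{i-1}$ is branched
in $G$, so it is not $R$ and is therefore small. The complements form a chain
for $h^\perp$. If a chain has no middle member, then for some $i$ the three sets
$A_{i-1}$, $A_i-A_{i-1}$, $R-A_i$ are small. Since $|R|\ge8$, the first or the
last is a triad. Thus
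\begin{equation}\label{eq:nomiddle}
 \text{a chain for $h$ has a middle member, or a triad carries a point of
 $h\cup h^\perp$.}
\end{equation}
Also, if $A\subseteq R$ and $1\le|A|\le4$, then $\rho(T\cup A)\ge3$, and so
\begin{equation}\label{eq:few}
 \text{the restriction of $L_{T\cup A}$ to $A$ has dimension less than $|A|$.}
\end{equation}

\begin{lemma}\label{lem:star}
Three carriers of pairwise nonorthogonal points have the form $\{k,k_1\}$,
$\{k,k_2\}$, $\{k,k_3\}$, and their representing words take three distinct
symbols at $k$.
\end{lemma}

\begin{proof}
A representing word on a triad has a value in $\{0,Z\}$ on that triad, which we
can make zero by adding $ZZZ$. So each carrier contains a pair carrying the same
point. Any two of these three pairs share exactly one vertex, where their words
take distinct symbols. If the pairs formed a triangle, the three words would be
independent on it, contrary to~\eqref{eq:few}. So they have a common vertex $k$.
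If one of the carriers were a triad, the words on the other two pairs would both
equal $Z$ at $k$, which is impossible.
\end{proof}

\subsection{Disjoint triads}

\begin{lemma}\label{lem:disjoint}
No triad in $R$ carries a point. Equivalently, $L_{T\cup D}=L_T\oplus L_D$ for
any two disjoint triads $T$ and $D$.
\end{lemma}

\begin{proof}
Suppose that a triad $D$ carries a point $r$. We may assume $r=X_uX_v$. Each
plane has exactly one point orthogonal to $r$, as shown here for three planes.
\[
\begin{array}{@{}c@{\qquad}c@{\qquad}c@{\qquad}c@{}}
\toprule
i&h_i&\text{in }h_i&\text{in }h_i^\perp\\
\midrule
1&h(u,w,X)&X_uX_w&X_vX_w\\
2&h(u,w,Y)&X_uY_w&X_vY_w\\
3&h(u,v,Y)&Y_uY_v&Z_w\\
\bottomrule
\end{array}
\]
The two points in a row sum to $r$, so $r\notin h_i\cup h_i^\perp$. Points in
different rows are nonorthogonal, and three points from different rows sum to
$0$ or $r$.

We first find a carrier $C_i$ of a point $c_i$ in row $i$. If there is no middle
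$h_i$-set, then \eqref{eq:nomiddle} and Lemma~\ref{lem:carrier}(b) provide a
triad. Otherwise let $A$ be a middle $h_i$-set and $B=R-A$. Both meet $D$, and
after exchanging $h_i$ with $h_i^\perp$ if necessary, $A\cap D=\{s_i\}$. The set
$B+s_i$ contains $D$, so it has cut-rank three and carries both $h_i^\perp$ and
$r$. Applying \eqref{eq:W} to $B+s_i$ and then to $C_i=A-s_i$ shows that $C_i$
has cut-rank two and carries a point $c_i\in h_i$. As $C_i$ misses $D$, this
point is orthogonal to $r$.

By Lemma~\ref{lem:star}, $C_i=\{k,k_i\}$, so the second alternative holds for
every $i$. Let $x_i$ represent $c_i$ on $C_i$, and let $y_i$ represent another
point $e_i\in h_i$ on $C_i+s_i$. They are nonorthogonal at exactly one vertex
$t_i$ of $C_i$. Adding $x_i$ to $y_i$ if necessary, we may assume that $y_i$
vanishes at the other vertex of $C_i$. Note that $y_i(s_i)\in\{0,Z\}$ and
$\ip{e_i}r=1$. By~\eqref{eq:pair}, $\ip{e_i}{c_1+c_2+c_3}$ is $0$ if $t_i=k$ and
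$1$ if $t_i=k_i$.

If $c_1+c_2+c_3=r$, then $t_i=k_i$ for all $i$. So $e_1,e_2,e_3$ are pairwise
orthogonal, and they are independent because $\ip{e_i}{c_j}=1$ only for $i=j$.
This is impossible as $\dim W=4$. If $c_1+c_2+c_3=0$, then $t_i=k$ for all $i$.
Since $y_i(k)\notin\{0,x_i(k)\}$, two of the $y_i$ take distinct symbols at~$k$.
Together with the word of $D$ and a word representing $r$ on $D$, they are
independent on $D+k$, contrary to~\eqref{eq:few}.
\end{proof}

\begin{corollary}\label{cor:chain}
Every carrier is a pair, an $h$-set $A$ is middle whenever $|A|,|R-A|\ge3$, and
every chain has a middle member. If a member $E$ of a chain is a pair
carrying~$Z_u$, then the next member has three or four vertices.
\end{corollary}

\begin{proof}
Only the last claim needs proof. If the next member were $E\cup F$ with $F$ a
triad, it would be middle, so $\dim L_{E\cup F}=2$. This contradicts
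Lemma~\ref{lem:disjoint} for $E+u$ and $F$.
\end{proof}

\subsection{Crossing two chains}

Let $h,h'$ be distinct planes containing $p=Z_u$, and let $q$ be the point of
$h^\perp\cap h'^\perp$. Both $h$ and $h'$ are complements of $\{0,q\}$ in
$q^\perp$, so they pair nondegenerately. Likewise, so do $h^\perp$ and
$h'^\perp$.

\begin{lemma}\label{lem:cross}
Let $A$ be a middle $h$-set and $A'$ a middle $h'$-set, and put $B=R-A$ and
$B'=R-A'$.
\begin{enumerate}
\item One of $A\cap A'$ and $B\cap B'$ is a single vertex, unless $A\cap A'$ is
 a carrier of $p$ or $B\cap B'$ is a carrier of $q$.
\item If $A\cap A'=\{s\}$, then every word representing a point on $A$ or on
 $A'$ is nonzero at $s$, and $A-s$ and $A'-s$ are small. The same holds with
 $B,B'$ in place of $A,A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $P=A\cap A'$ and $S=B\cap B'$ are nonempty by~\eqref{eq:pair}, and
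they can carry no points but $p$ and $q$, respectively. On subsets of $R$, the
function $\rho_{u,Z}$ is $\rho-1$ for sets carrying $p$ and $\rho$ for the
others. Suppose that $P$ is neither a single vertex nor a carrier. Then
$\rho_{u,Z}(P)\ge2$, so submodularity gives $\rho_{u,Z}(A\cup A')\le2$ and
$\rho(A\cup A')\le3$. By~\eqref{eq:W}, $\rho(S)\le\dim W(S)+1\le2$. Hence $S$ is
a single vertex or a carrier.

(b) The first claim follows from \eqref{eq:pair} and nondegeneracy of the
pairing. So words representing the three points of $h'$ on $A'$ take all three
symbols at $s$. Every word of $L_A$ therefore vanishes at $s$, and
$\rho(A-s)=2$. The other cases are symmetric.
\end{proof}

\begin{lemma}\label{lem:two}
Every vertex of a triad lies in a second triad.
\end{lemma}

\begin{proof}
Suppose that $u$ lies in no triad but $T$, so that $p=Z_u$ has no carrier. The
six points of $p^\perp$ other than $p$ form three cosets of $\{0,p\}$, and
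points in different cosets are nonorthogonal. Suppose that all six had carriers.
Fix carriers for one point in each of two cosets. By Lemma~\ref{lem:star},
carriers of the two points in the third coset would contain the same vertex $k$,
and their words would agree at $k$. The sum of these words would represent $p$
on a pair. So one of the six points, $q$, has no carrier.

Let $h,h'$ be the two planes through $p$ inside $q^\perp$, and fix a chain for
each. By Lemma~\ref{lem:cross}(a), for any middle members $A,A'$ of these
chains, one of the pairs $(A,A')$ and $(B,B')$ intersects in a single vertex.
Among all such pairs, choose one of maximum total size. The rest of the argument
is symmetric in $p$ and $q$, so we may assume that it is $A=M+s$, $A'=M'+s$,
with $|M|\le|M'|$. By Lemma~\ref{lem:cross}(b), $M$ and $M'$ are small and carry
no point.

We claim that $M$ and $M'$ do not lie in two disjoint triads. Take words $x,x'$
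representing $p$ on $A,A'$ and agreeing on $T$. They agree at $s$
by~\eqref{eq:pair}, so $x+x'\in L_{M\cup M'}$. If the claim failed, then
Lemma~\ref{lem:disjoint} would make $x|_M$ a word, and $\{s\}$ would carry $p$.
This proves the claim. In particular, $|M|=2$.

Let $A\cup F$ be the member of the chain following $A$, and put $E=B-F$. Suppose
that $A\cup F$ is middle. By maximality, $|E\cap B'|=1$, so $B'-E$ is a small
set containing $M$. As $8\le|R|=|M'|+|B'-E|+2$, both $M'$ and $B'-E$ are triads,
contrary to the claim.

So $E$ is small. Since $|B|\ge5$, Corollary~\ref{cor:chain} shows that $F$ is a
triad and $E$ is a pair carrying a point $e\in h^\perp$. As $e\ne q$, the only
point of $h'$ orthogonal to $e$ is $p$. Thus $E$ meets $M'$, and in a single
vertex $m$ because $M'$ carries no point. The rest of $M'$ lies in $F$, and
distinct triads share at most one vertex, so $M'=\{m,f\}$ with $f\in F$.

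Let $y$ represent a point of $h'$ other than $p$ on $A'=\{s,m,f\}$, and let $z$
represent $e$ on~$E$. The words $x'$ and $y$ are nonorthogonal at $s$ and have
values in $\{0,Z\}$ at $f$. By~\eqref{eq:pair} they are orthogonal at $m$. Also
$\ip{x'(m)}{z(m)}=0$ and $\ip{y(m)}{z(m)}=1$. Hence $x'(m)=0$, and $\{s,f\}$ is
a carrier of $p$, a contradiction.
\end{proof}

\subsection{Intersecting triads}

Call two vertices \emph{collinear} if some triad contains both.

\begin{lemma}\label{lem:triangle}
Any three pairwise collinear vertices form a triad.
\end{lemma}

\begin{proof}
Otherwise there are triads $T=\{u,v,w\}$, $\{u,v',w'\}$, and $\{v,u',w'\}$ on a
set $J$ of six vertices. The sum of their words gives a fourth triad
$\{w,u',v'\}$. Put $U=V-J$, so that $|U|\ge5$. Call a triad \emph{pendant} if
it has exactly one vertex in $J$. The four triads treat the six vertices
symmetrically, so we may assume that if $v'$ lies in a pendant triad, then every
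vertex of $J$ does.

For $a\in\{X,Y\}$ put $h_a=h(u,v,a)$. By orthogonality with the four triads, a
set carrying a point of $h_a$ other than $Z_u$ meets $\{u',w'\}$ and
$\{v',w'\}$, and a set carrying a point of $h_a^\perp$ other than $Z_w$ meets
$\{u',w'\}$ and $\{u',v'\}$. If two such sets have no common vertex in $J$, it
follows that
\begin{equation}\label{eq:sides}
 \text{the first contains $w'$ and the second contains $u'$.}
\end{equation}
An \emph{$a$-partition} is a pair $(C,D)=(A\cap U,U-A)$, where $A$ is an
$h_a$-set containing $w'$ but not~$u'$. Every middle $h_a$-set gives one. Moving
$v'$ across the cut completes a triad on the receiving side and so does not
increase $\rho_{v,a}$. Thus both $C+w'$ and $C+w'+v'$ are $h_a$-sets. The only
carrier of $Z_u$ containing $w'$ is $\{v',w'\}$. So if $C$ and $D$ are nonempty,
then by symmetry
\begin{equation}\label{eq:words}
 \text{each of $\{u,v,w'\}\cup C$ and $\{w,v,u'\}\cup D$ supports a word with
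 value $a$ at $v$.}
\end{equation}

\emph{We claim that for each $a$, some $a$-partition has $|C|,|D|\ge2$.} Suppose
not, and take a chain for $h_a$. No member is a pair inside $U$: such a pair
would carry $Z_u$, and by Corollary~\ref{cor:chain} the next member would be
middle, with two or three vertices in $U$. Likewise no member is the complement
of such a pair. Hence every member has at most one vertex in $U$ or misses at
most one. So $U=F+f+g$ for a triad $F$, and there are consecutive members $A$
and $A\cup F$ with $A\cap U=\{f\}$. By \eqref{eq:sides} for $A\cup F$ and $R-A$,
both members give $a$-partitions. Thus $\{u,v,w',f\}$ and $\{w,v,u',g\}$ support
words $x$ and $y$ with value $a$ at $v$.

Let $\{a,b\}=\{X,Y\}$, and let $(C,D)$ come from a middle $h_b$-set.
Orthogonality of $x$ and $y$ with the words in \eqref{eq:words} gives $f\in D$
and $g\in C$. By symmetry assume $|C\cap F|\le1$. Moving $C\cap F$ across
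completes the triad $F$, so we may take $C=\{g\}$. Then $\{u,v,w',g\}$ supports
a word with value $b$ at $v$, and this word is nonorthogonal to $y$ at $g$. Now
$\dim L_{J+g}\ge\dim L_J+2\ge5$, so $V-(J+g)$ is a quad. This proves the claim.

Take an $X$-partition $(C,D)$ and a $Y$-partition $(C',D')$ as in the claim, and
apply Lemma~\ref{lem:cross} to $C+w'+v'$ and $C'+w'$, with $q=Z_w$. The two
intersections contain $w'$ and $u'$, respectively, and avoid $v'$, so neither is
a carrier. By symmetry we may therefore assume that $C\cap C'=\varnothing$. Then
$C+v'$ is a triad by Lemma~\ref{lem:cross}(b). The same lemma for $C+w'$ and
$C'+w'+v'$ shows that $C'+v'$ is a triad.

By the choice of $v'$, each of $u,v,w'$ lies in a pendant triad. The words
from~\eqref{eq:words} for $C$ and $C'$ have values in $\{X,Y\}$ at $u,v,w'$, so
each of these three triads has one vertex in $C$ and one in $C'$. As
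$|C|=|C'|=2$, two of them are disjoint. Their words and those of $C+v'$ and
$C'+v'$ sum to a word of weight two, a contradiction.
\end{proof}

\begin{proposition}\label{prop:triad}
$G$ has no triad.
\end{proposition}

\begin{proof}
Call a vertex $t$ \emph{odd} for a word $x$ if $t$ lies in a triad and
$x(t)\in\{X,Y\}$. Each triad has zero or two odd vertices. By
Lemma~\ref{lem:two}, each odd vertex is collinear with at least two others, and
by Lemma~\ref{lem:triangle} no three are pairwise collinear. Consequently,
\begin{equation}\label{eq:odd}
 \text{a word with an odd vertex has at least four, and has weight at least
 five.}
\end{equation}
Indeed, for weight four the collinear pairs of the support would form a 4-cycle.
The triads through two opposite edges would be disjoint by
Lemma~\ref{lem:triangle}, contrary to Lemma~\ref{lem:disjoint}.

Let $A$ be the first middle member of a chain for $h(u,v,X)$, and let $E$ be the
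member before it. If $|E|=2$, then $E$ carries $Z_u$ by~\eqref{eq:odd}. So
$|A|\le4$ by Corollary~\ref{cor:chain}, and if $|A|=4$, then $E+u$ or $A-E$ is a
triad. Let $x\in L_{A+u+v}$ have $x(v)=X$, so that $u$ and $v$ are odd for~$x$.
Let $T_u$ and $T_v$ be triads other than $T$ through $u$ and $v$. Then $T_v$ has
an odd vertex $d\in A$, and $T_v\cap A=\{d\}$ since $A$ does not carry $Z_v$. By
Lemma~\ref{lem:triangle}, $T_u$ and $T_v$ are disjoint, and $u$ and $d$ are not
collinear.

Put $S=A+u$ if $|A|=4$, and $S=A\cup T_u$ if $|A|=3$. In the second case
$T_u\not\subseteq A+u$, for otherwise $x$ or its sum with the word of $T_u$
would violate~\eqref{eq:odd}. As $\dim L_{A+u}=|A|-2$, in both cases $|S|=5$,
$\dim L_S\ge2$, and $S$ contains a triad. This triad misses $u$ or $d$, so at
least four vertices of $S$ lie in triads.

Since $T\cap S=\{u\}$ and $T_v\cap S=\{d\}$, neither $u$ nor $d$ is odd for any
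word of $L_S$. By~\eqref{eq:odd}, these words have no odd vertices. So they use
only one symbol at each of four vertices of $S$, and by orthogonality at the
fifth as well. Thus $L_S$ is a binary code of length five, dimension at least
two, and minimum weight at least three. It follows that $S$ is the union of two
triads sharing one vertex, say $\{k,u,u^*\}$ and $\{k,d,d^*\}$.

If $k$ is odd for $x$, then adding words of these two triads clears $x$ at $u^*$
and $d^*$, contrary to~\eqref{eq:odd}. Otherwise $u^*$ is odd, so it is
collinear with one of $v,d,d^*$. Each possibility contradicts
Lemma~\ref{lem:triangle}.
\end{proof}

\section{Three reductions at one vertex}\label{sec:rest}

We now know that $\rho(A)\ge3$ whenever $|A|,|V-A|\ge3$, so nonzero words have
weight at least four. Fix any vertex $v$, and let $Q=\{v\}$ and $R=V-v$. Let
$a,b,c$ be the three symbols at $v$, in any order.

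An \emph{$a$-set} is a set $A\subseteq R$ with $|A|,|R-A|\ge3$ and
$\rho_{v,a}(A)\le2$. Its complement in $R$ is also an $a$-set, and we have
$\rho(A)=3$, $W(A)=\{0,a\}$, and $\dim L_{A+v}=|A|-2$. The $a$-sets of sizes
three and four are \emph{$a$-triples} and \emph{$a$-quadruples}. An
$a$-quadruple is the support of a unique word, which we call \emph{its word}.
Part~(b) of the next lemma is also in Lee and Oum~\cite[Section~4]{LO}.

\begin{lemma}\label{lem:meet}
Let $A$ be an $a$-set and $B$ a $b$-set.
\begin{enumerate}
\item $A$ and $B$ meet, and they share at least two vertices if $|A|,|B|\ge4$.
\item If $A$, $B$, $R-A$, $R-B$ all have at least four vertices, then one of
 them has exactly four. If this is $A$, then $|A\cap B|=2$.
\item If $|A|=|B|=4$ and $|R|=10$, then $R-(A\cup B)$ is the support of a word.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Lemma~\ref{lem:symbols}. In (b), the two cuts divide $R$
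into four cells, each of size at least two. By Lemma~\ref{lem:symbols}(a), the
cut-ranks of opposite cells sum to at most five. So one of any two opposite
cells has size two. This gives (b), and the same inequality gives~(c).
\end{proof}

A symbol $a$ has \emph{type~I} if there are two disjoint $a$-quadruples, and
\emph{type~II} if $R$ is the disjoint union of an $a$-quadruple and two
$a$-triples. It has \emph{type~III} if $R$ is the disjoint union of two $a$-sets
of size five, each containing an $a$-triple or an $a$-quadruple.

\begin{lemma}\label{lem:types}
We have $|R|=10$. Every symbol has a type, and at least two symbols have type I
or~II.
\end{lemma}

\begin{proof}
Fix a decomposition of each reduction at $v$. By Lemma~\ref{lem:meet}(b), at
most one of them has an edge with at least five leaves on each side. In each of
the others, direct every edge towards its larger side. A sink partitions $R$
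into three parts of size at most four, one of which has size four. If
$|R|\ge11$, then a quadruple of one such partition meets the parts of another in
two, two, and at least one vertex, which is absurd. So $|R|=10$, and the sizes
are $4,4,2$ or $4,3,3$. A decomposition with five leaves on each side of an edge
gives type~III.
\end{proof}

\begin{lemma}\label{lem:11}
The symbols $a$ and $b$ do not both have type I.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ and $B_1,B_2$ be the quadruples. Let $\alpha_i,\beta_j$ be their
words, and let $x_i,y_j$ represent $a,b$ on them. By Lemma~\ref{lem:meet}, $R$
consists of the four pairs $P_{ij}=A_i\cap B_j$ and a fifth pair $D$, and
$P_{ij}\cup D$ is the support of a word $\delta_{ij}$.

Restrict $\alpha_i,\beta_j,x_i,y_j,\delta_{ij}$ to $P_{ij}$, and drop the
indices. In this four-dimensional space, $\delta$ is orthogonal to the other
four vectors, $\alpha\perp\beta,y$, $\beta\perp x$, and $\ip xy=1$. If $\alpha$
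and $\beta$ were both in the span of $x$ and $y$, then $\alpha=y$ and $\beta=x$,
which is impossible. So $\delta$ is the only nonzero vector orthogonal to
$\alpha,\beta,x,y$. Moreover $\delta\in\{\alpha,\beta\}$, since otherwise the
maximal isotropic space spanned by $\alpha,\beta,\delta$ would contain both $x$
and $y$. We draw two conclusions.
\begin{enumerate}[label=(\roman*)]
\item A word supported in $P_{12}\cup P_{21}\cup D$ agrees outside $D$ with a
 combination of $\delta_{12}$ and $\delta_{21}$, and so equals it. Hence the
 complementary set $(P_{11}\cup P_{22})+v$ has cut-rank four. The same holds for
 the other diagonal.
\item Each $\delta_{ij}$ agrees on $D$ with another $\delta$ in its row or
 column, namely $\delta_{ij}+\alpha_i$ or $\delta_{ij}+\beta_j$.
\end{enumerate}

Let $C$ be a $c$-set of size four or five. It meets each $A_i$ and $B_j$ in two
vertices, and $D$ in at most one. Suppose that $C-D$ is a diagonal, say
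$P_{11}\cup P_{22}$. By orthogonality with $\delta_{12}$, the words of $L_{C+v}$
use at most one symbol on $C\cap D$. So $\dim L_{(C-D)+v}\ge2$, contrary to~(i).
Hence $C$ has one vertex $p_{ij}$ in each $P_{ij}$. If $|C|=4$, then
orthogonality with the $\delta_{ij}$ leaves the words of $L_{C+v}$ only one
symbol at each vertex. But there is no binary $[5,2,4]$ code (length five,
dimension two, minimum weight at least four).

So there are no $c$-quadruples, and $c$ has type~III. Let $C$ and $C'$ be the two
sets of size five, with $C\cap D=\{d\}$. Let $z$ represent $c$ on a $c$-triple
in $C$. This triple meets every $A_i$ and $B_j$, so we may assume that it is
$\{p_{11},p_{22},d\}$ or $\{p_{11},p_{22},p_{12}\}$. Note that two orthogonal
vectors with the same two-element support are equal once they agree at one
vertex. In the first case $\delta_{12}(d)=z(d)=\delta_{21}(d)$, so
$\delta_{12}=\delta_{21}$ on $D$. In the second, comparison with $z$ gives
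$\delta_{11}=\beta_1$ on $P_{11}$ and $\delta_{22}=\alpha_2$ on $P_{22}$, so
$\delta_{11}=\delta_{21}=\delta_{22}$ on $D$. In both cases, (ii) shows that all
four $\delta_{ij}$ agree on $D$.

Select the symbol $c$ at $v$, and at each vertex of $R$ select the symbol used
by the $\delta_{ij}$. The words using only selected symbols form a binary code
$\Gamma$ of length 11. It contains the four-dimensional span $\Delta$ of the
$\delta_{ij}$. It also contains every word of $L_{C+v}$ that is orthogonal to
the selected symbol at $d$, and hence a two-dimensional subspace $U$ of
$L_{C+v}$. Choose $U'$ likewise for $C'$. Restriction to $C$ is injective on
$\Delta$ and yields even weights. So $\dim(\Delta\cap(U\oplus U'))\le1$, as
otherwise $U$ would restrict to a $[5,2,4]$ code on $C$. Thus $\dim\Gamma\ge7$.
Deleting a coordinate gives a $[10,7,3]$ code, which violates the sphere-packing
bound because $11\cdot2^7>2^{10}$.
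\end{proof}

\begin{lemma}\label{lem:12}
If $a$ has type I, then $b$ does not have type II.
\end{lemma}

\begin{proof}
Let $A_1,A_2$ be disjoint $a$-quadruples, and suppose that $R$ consists of a
$b$-quadruple $B$ and $b$-triples $\{s_1,s_2,s_3\}$ and $\{t_1,t_2,t_3\}$. Let
$y,y'$ represent $b$ on these triples. By Lemma~\ref{lem:meet}, we may assume
$A_i-B=\{s_i,t_i\}$. The symbol $c$ does not have type~I, by
Lemma~\ref{lem:11}, so there is a $c$-triple $C$, with representing word $z$. It
has one vertex in each of the three $b$-sets, and we may assume that its vertex
in $B$ lies in $A_1$.

The word $\alpha$ of $A_2$ agrees with $y$ at $s_2$ and with $y'$ at $t_2$. So
by~\eqref{eq:pair}, $z$ is nonorthogonal to $\alpha$ at every vertex of the
nonempty set $C\cap A_2$. Hence this set is $P=\{s_2,t_2\}$. A word $x$
representing $a$ on $A_2$ is also nonorthogonal to $\alpha$ at both vertices of
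$P$. Restricted to $P$, then, $x$ and $z$ are orthogonal to $\alpha$ but not to
each other, and $\alpha$ is the only nonzero vector orthogonal to all three. By
Lemma~\ref{lem:meet}(c), some word $\delta$ has support
$R-(A_1\cup B)=P+s_3+t_3$, and it must equal $\alpha$ on $P$. Orthogonality now
makes $\delta$ agree with $y$ at $s_3$ and with $y'$ at $t_3$. So $\delta+y+y'$
has weight two, a contradiction.
\end{proof}

\begin{lemma}\label{lem:22}
The symbols $a$ and $b$ do not both have type II.
\end{lemma}

\begin{proof}
Suppose they do. By Lemma~\ref{lem:meet}, we can name the vertices of $R$ so
that the $a$-sets are the rows and the $b$-sets are the columns of
\[
\begin{array}{|c|c|c|}
\hline s,t&12&13\\ \hline 21&22&23\\ \hline 31&32&33\\ \hline
\end{array}\,.
\]
For $i\in\{2,3\}$, let $x_i$ represent $a$ on row $i$ and let $y_i$ represent
$b$ on column $i$. Rename so that $x_i$ is $X$ throughout its row and $y_i$ is
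$Z$ throughout its column. The word $\alpha$ of row~1 is then $Z$ at $12,13$,
and the word $\beta$ of column~1 is $X$ at $21,31$.

A $c$-triple meets every row and column once. Its representing word $z$ must
agree with $\alpha$ and $\beta$, and disagree with the $x_i$ and $y_i$, where
their supports meet in $R$. So the triple avoids $12,13,21,31$, and $z$ is $Y$
at its vertices other than $s$ or $t$. Suppose that there are two disjoint
$c$-triples, with words $z$ and $z'$. Then
$z+z'+x_2+x_3+y_2+y_3+\alpha+\beta$ has support $\{s,t\}$, which is impossible.

A $c$-quadruple meets each of rows $2,3$ and columns $2,3$ once. If it contained
$ij$ with $i,j\ge2$, its word would be both $X$ and $Z$ there. So it can only be
$C=\{12,13,21,31\}$. A $c$-set of size five containing $C$ avoids $s$ and $t$ by
Lemma~\ref{lem:meet}(b), so by symmetry it is $C+22$. It supports a word
$\gamma$ with $\gamma(22)\ne0$. Orthogonality with $y_3$, $\alpha$, $y_2$ shows
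in turn that $\gamma(13),\gamma(12),\gamma(22)\in\{0,Z\}$. Using $x_3$, $\beta$,
$x_2$ instead gives $\gamma(22)\in\{0,X\}$, a contradiction.

Thus there are no two disjoint $c$-triples, no two disjoint $c$-quadruples, and
no $c$-set of size five containing a $c$-quadruple. So $c$ has no type, contrary
to Lemma~\ref{lem:types}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
An excluded graph on at least eleven vertices has no quad or triad, by
Propositions~\ref{prop:quad} and~\ref{prop:triad}. Lemma~\ref{lem:types} then
contradicts Lemmas~\ref{lem:11}--\ref{lem:22}.
\end{proof}

\section{The excluded vertex-minors}\label{sec:list}

It remains to name the excluded graphs on at most ten vertices. They are
connected, and being excluded is invariant under local equivalence. Danielsen
and Parker~\cite{DP} tabulated the connected graphs up to local equivalence and
isomorphism, and there are 3,719 classes on at most ten vertices. By
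Proposition~\ref{prop:bouchet}, a representative $G$ is excluded if and only if
\begin{center}
$V$ is not branched in $G$, and $V-v$ is branched in $G_{v,a}$ for all $v$ and $a$.
\end{center}
The recursive definition of a branched set decides each condition by looking at
no more than $3^{10}$ pairs of disjoint sets. The outcome is as follows.
\[
\begin{array}{@{}lrrrr@{}}
\toprule
|V|&\le7&8&9&10\\
\midrule
\text{connected classes}&46&101&440&3132\\
\text{excluded classes}&0&1&18&6\\
\bottomrule
\end{array}
\]
The 25 classes are represented by the graphs of Appendix~\ref{app:graph6}. The
last row and the representatives are quoted from Oum~\cite[Table~1 and
Appendix~A]{Oum26}. They come from the layers of his search with at most ten
vertices, which together involve fewer than 31,000 one-vertex extensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph has rank-width greater than two exactly when it has an excluded
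vertex-minor. By Theorem~\ref{thm:bound}, that vertex-minor has at most ten
vertices, so it lies in one of the 25 classes above. The listed graphs represent
distinct classes and are excluded. Each has rank-width exactly three, because
deleting a vertex lowers rank-width by at most one.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:bound} is local. Once
Proposition~\ref{prop:conn} is known, it looks only at three reductions inside a
quad, at reductions inside triads, or at the three reductions of one arbitrary
vertex.

It matters that a vertex can be removed in three ways. Pivot-minors allow only
two, and Oum~\cite{Oum26} found excluded pivot-minors on 11 and 12 vertices. Our
argument does not reprove his companion list of 609 excluded pivot-minors, and a
proof by hand of the bound 12 would be of interest.

\appendix
\section{Graph6 records}\label{app:graph6}

These are the representatives chosen in~\cite{Oum26}. For each $n$, the graphs
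$O_{n,1},O_{n,2},\ldots$ appear in reading order.
\begin{verbatim}
n = 8:   GBr{HK
n = 9:   H|^\bVF  Hg_|?c`  H@GYlbG  HossA?V  Hu@a\S{  H@G]qio
         HULgQEA  HLp?p?F  H?DPTJI  HuKIJQC  HY^OcCi  H`taK?R
         HBj?KCr  HokebhK  HLFV?YH  HroX[hb  HrUj[~{  HblLJIR
n = 10:  IsXA`E?Hg  I`AirAOAW  IcG[@_EOO
         I}gcYS{Og  Ipd?PHqoO  I~ozzuRXW
\end{verbatim}

\end{document}
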